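\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\ov}{\overline}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\code}{\operatorname{code}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Ladders, switches, and a well-ordering of the reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abraham and Shelah proved that if $2^{\aleph_0}=\aleph_1$ and
$2^{\aleph_1}=\aleph_2$, then a poset of size $\aleph_2$ forces
MA $+\ 2^{\aleph_0}=\aleph_2$ together with a $\Delta^2_1$ well-ordering of
the reals. We give a short and elementary proof. First a ladder system makes
one subset of $\omega_1$ definable in all c.c.c.\ extensions. Then a
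c.c.c.\ iteration forces MA and a well-ordering definable from that set.
\end{abstract}

\section{Preface}

Large cardinals limit how simple a well-ordering of the reals can be. By a
theorem of Woodin, CH and a measurable Woodin cardinal together exclude a
$\Sigma^2_1$ well-ordering. That CH is needed here was shown by small forcing
extensions, which leave large cardinals intact (see \cite{AS02} for the
history):
\begin{enumerate}
\item Woodin, with an inaccessible cardinal, and Solovay, without one, forced
a $\Sigma^2_1$ well-ordering together with MA for $\sigma$-centered posets.
\item Abraham and Shelah \cite{AS96} obtained full MA, with an inaccessible
cardinal.
\end{enumerate}
Our purpose is to give a simpler proof of the theorem that completed this
picture.

\begin{theorem}[Abraham and Shelah \cite{AS02}]\label{main}
If $2^{\aleph_0}=\aleph_1$ and $2^{\aleph_1}=\aleph_2$, then some poset of
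size $\aleph_2$ preserves all cardinals and forces the following: MA holds,
$2^{\aleph_0}=\aleph_2$, and the reals have a well-ordering which is both
$\Sigma^{2[\aleph_1]}$ and $\Sigma^2_1$.
\end{theorem}

In \cite{AS02} the well-ordering is written, one real at a time, into
$\aleph_2$ ladder systems. The posets that adjust the ladders must therefore
be interleaved with the posets for MA, and much of the work goes into keeping
all the ladders under control meanwhile. We separate the two tasks.
\begin{enumerate}
\item Without adding reals, any given $A\subseteq\omega_1$ can be made
definable without parameters over $H(\aleph_2)$ in {\em every} further
c.c.c.\ extension (Sections \ref{ladders} and \ref{consistency}). This takes
one ladder system and one kind of iterand. No forcing is directed against
competing ladder systems, because the generic clubs already defeat them.
\item A c.c.c.\ poset forces MA and a well-ordering definable from a suitable
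family of $\aleph_1$ old reals (Section \ref{switches}). The family defines
$\aleph_2$ ``switches'', which c.c.c.\ posets can set to $0$ or to $1$. If a
poset presented for MA would damage the unused switches, then setting finitely
many of them destroys its chain condition. Such stray settings do no harm,
since all we need is a definable map of ordinals {\em onto} the reals.
\end{enumerate}
The ideals of \cite{AS02}, its tree of $\aleph_2$ stationary sets, and the
preservation theorems for proper forcing are not needed. We rely only on
textbook forcing, as in \cite{Kunen}.

Several ingredients come from earlier work. Maximal strongly guessing ladders,
and the club-shooting posets that make a ladder strongly guessing, are taken
from \cite{AS02}. The idea of coding a subset of $\omega_1$ by the order types
of strongly guessing sequences is Asper\'o's \cite{As06}. It led to
parameter-free well-orderings of $H(\aleph_2)$ with PFA, from a supercompact
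cardinal \cite{As07}, and with CH \cite{AF,AHL}; these papers also code along
canonical functions. Definable well-orderings with MA go back to Harrington
\cite{Harrington}. Suslin trees serve as switches in the presence of MA in
\cite{FFZ,Ho26}, over $L$, and Hoffelner \cite{Ho25} codes by c.c.c.\ forcing
over an extension of $M_1$ prepared so that its trees stay definable. The
proof of Lemma \ref{ccc} is the usual argument for entangled sets, and the
device of destroying the chain condition of a harmful poset is familiar from
that subject \cite{AS81}. What we add is a form of maximality that survives
c.c.c.\ forcing, with its proof by Lemma \ref{key}, and the derivation of
$\aleph_2$ switches from a parameter of size $\aleph_1$.

Let us recall the two classes in the theorem. Both consist of second-order
formulas over $(H(\aleph_1),\in)$, without parameters. A $\Sigma^2_1$ formula
is $\exists X\,\varphi$, where $X$ ranges over all subsets of $H(\aleph_1)$
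and $\varphi$ is first-order. A $\Sigma^{2[\aleph_1]}$ formula may have any
number of second-order quantifiers, but they range over subsets of size at
most $\aleph_1$. The next lemma, whose second half is due to Solovay (see
\cite{AS02}), lets us work in $H(\aleph_2)$ instead.

\begin{lemma}\label{solovay}
Assume $\mathrm{MA}_{\aleph_1}$. Every relation on the reals that is definable
without parameters over $(H(\aleph_2),\in)$ is $\Sigma^{2[\aleph_1]}$ and
$\Sigma^2_1$.
\end{lemma}

\begin{proof}
Represent $x\in H(\aleph_2)$ by any structure on a subset of $\omega_1$
isomorphic to $(\operatorname{trcl}\{x\},\in)$. Being such a structure is a
first-order property over $H(\aleph_1)$, since an infinite descending sequence
would belong to $H(\aleph_1)$. Equality and membership between represented
sets, and the statement that a given real is represented, are expressed by the
existence of isomorphisms, and these have size at most $\aleph_1$. This
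translates the definition into a $\Sigma^{2[\aleph_1]}$ formula $\varphi$.

Let $\ov b=\langle b_{i,n}\mid i<\omega_1,\ n<\omega\rangle$ be any family of
infinite, pairwise almost disjoint subsets of $\omega$. By the almost disjoint
coding theorem \cite{MS}, $\mathrm{MA}_{\aleph_1}$ implies that every subset
of $\omega_1\times\omega$ equals
$\{(i,n)\mid z\cap b_{i,n}\text{ is infinite}\}$ for some $z\subseteq\omega$.
Thus every $\omega_1$-sequence of reals is named by some $z$. Since reals code
the members of $H(\aleph_1)$, the reals $z$ name exactly the subsets of
$H(\aleph_1)$ of size at most $\aleph_1$, and membership in the set named by
$z$ is first-order in $\ov b$. Replacing the second-order quantifiers of
$\varphi$ by quantifiers over $z$ gives a first-order $\varphi'(\ov b)$. Then
$\varphi$ is equivalent to ``there is such a family $\ov b$ with
$\varphi'(\ov b)$'', which is $\Sigma^2_1$.
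\end{proof}

From now on reals are elements of $2^\omega$, clubs are club subsets of
$\omega_1$, and ``almost all $\delta$'' means all $\delta$ in some club. In a
poset, $q\le p$ means that $q$ is stronger.

\section{Long ladder systems}\label{ladders}

For a limit ordinal $\delta$ and $a\subseteq\delta$, we write $a\subseteq^*b$
if $a\setminus b$ is bounded in $\delta$. Our ladders may have any order type,
and may be empty.

\begin{definition}
A {\em ladder system} is a sequence
$\ov\mu=\langle\mu_\delta\mid\delta<\omega_1\rangle$ with
$\mu_\delta\subseteq\delta$, where $\mu_\delta=\emptyset$ unless $\delta$ is a
limit ordinal.
\begin{enumerate}
\item $\ov\mu$ is {\em strongly guessing} if, for every club $C$,
$\mu_\delta\subseteq^*C$ for almost all $\delta$.
\item $\ov\mu$ is {\em maximal} if it is strongly guessing and, for every
strongly guessing $\ov\nu$, $\nu_\delta\subseteq^*\mu_\delta$ for almost all
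$\delta$.
\item $\code(\ov\mu)$ is the set of $\xi<\omega_1$ for which there are
stationarily many $\delta$ such that
$\otp(\mu_\delta\setminus\varepsilon)=\omega^{1+\xi}$ for all sufficiently
large $\varepsilon<\delta$.
\end{enumerate}
\end{definition}

Two maximal systems differ by a bounded set at almost every $\delta$, so they
have the same code. Hence, if there is a maximal system, its code is defined
over $H(\aleph_2)$ by the parameter-free formula
\begin{equation}\label{defA}
\text{``$\xi\in\code(\ov\mu)$ for some maximal ladder system $\ov\mu$''.}
\end{equation}
To keep a system maximal in c.c.c.\ extensions, we compare it with filters
rather than with ladders.

\begin{definition}
A {\em guessing filter system} assigns to each limit $\delta<\omega_1$ a
family $F_\delta\subseteq\mathcal P(\delta)$, closed under finite
intersections and upwards under $\subseteq^*$, so that for every club $C$ we
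have $C\cap\delta\in F_\delta$ for almost all $\delta$. (We allow
$\emptyset\in F_\delta$.) For a ladder system $\ov\eta$, the statement
$M(\ov\eta)$ consists of two clauses.
\begin{description}
\item[M1] $\ov\eta$ is strongly guessing.
\item[M2] For every guessing filter system $\ov F$, $\eta_\delta\in F_\delta$
for almost all $\delta$.
\end{description}
\end{definition}

\begin{lemma}\label{robust}
If $M(\ov\eta)$ holds and $A=\code(\ov\eta)$, then \eqref{defA} defines $A$ in
every c.c.c.\ extension.
\end{lemma}

\begin{proof}
For every name of a club in a c.c.c.\ poset, some club of the ground model is
forced to be contained in it. So $\ov\eta$ remains strongly guessing,
stationary sets remain stationary, and $\code(\ov\eta)$ is unchanged.

It remains to see that $\ov\eta$ is maximal in the extension. Any strongly
guessing system there has a name $\dot\mu$ that is forced by every condition
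to be strongly guessing. In the ground model put
\[ F_\delta=\{a\subseteq\delta\mid\ \Vdash\dot\mu_\delta\subseteq^*a\}. \]
By the first sentence of the proof this is a guessing filter system. By M2,
$\Vdash\dot\mu_\delta\subseteq^*\eta_\delta$ for almost all $\delta$.
\end{proof}

\section{The consistency of $M(\ov\eta)$}\label{consistency}

This section is devoted to the following theorem.

\begin{theorem}\label{first}
Assume $2^{\aleph_0}=\aleph_1$ and $2^{\aleph_1}=\aleph_2$, and let
$\emptyset\ne A\subseteq\omega_1$. Some poset of size $\aleph_2$ adds no
reals, preserves cardinals and $2^{\aleph_1}=\aleph_2$, and adds a ladder
system $\ov\eta$ such that $M(\ov\eta)$ holds and $\code(\ov\eta)=A$.
\end{theorem}

We first add $\ov\eta$, and then force M1 in the obvious way. M2 will follow
without further forcing.

\subsection{The ladder system}

Using CH, list the countable subsets of $\omega_1$ as
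$\langle a_i\mid i<\omega_1\rangle$.

\begin{lemma}\label{eta}
A $\sigma$-closed poset of size $\aleph_1$ adds a ladder system $\ov\eta$ with
these properties.
\begin{description}
\item[L1] Each nonempty $\eta_\delta$ is closed and unbounded in $\delta$, of
order type $\omega^{1+\xi}$ for some $\xi\in A$.
\item[L2] If $\gamma<\gamma'$ belong to $\eta_\delta$, then
$\eta_\gamma=\emptyset$ and $\eta_\delta\cap\gamma\in\{a_i\mid i<\gamma'\}$.
\item[L3] For every $\xi\in A$ and every club $C$, some $\eta_\delta$ of order
type $\omega^{1+\xi}$ is contained in $C$.
\end{description}
\end{lemma}

\begin{proof}
Force with the sequences $\langle\eta_\delta\mid\delta<\lambda\rangle$,
$\lambda<\omega_1$, that satisfy L1 and L2, ordered by extension. Only L3
needs proof. Let $\dot C$ name a club and let $\rho=\omega^{1+\xi}$, where
$\xi\in A$. Every condition has extensions of arbitrarily large length
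$\lambda$ that force $\lambda\in\dot C$: repeat $\omega$ times the step of
deciding a member of $\dot C$ above the present length and lengthening the
condition past it.

So below any condition we can build a decreasing sequence
$\langle s_i\mid i\le\rho\rangle$, taking unions at limits, such that $s_i$
forces its length $\delta_i$ into $\dot C$. In choosing $s_{i+1}$, put
$\emptyset$ at place $\delta_i$, and make $\delta_{i+1}$ larger than an index
of $\{\delta_j\mid j<i\}$ in our list. Finally extend $s_\rho$ by putting
$\{\delta_i\mid i<\rho\}$ at place $\delta_\rho$.
\end{proof}

This forcing preserves our cardinal arithmetic. For the rest of the section
$V$ denotes the resulting model.

\subsection{The iteration scheme}

Conditions will be sequences $p=\langle p(\alpha)\mid\alpha<\omega_2\rangle$
of closed bounded subsets of $\omega_1$, all but countably many of them empty.
We let $q\le p$ if each $q(\alpha)$ end-extends $p(\alpha)$. By $p\rest\beta$
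we mean $p$ with the coordinates $\alpha\ge\beta$ made empty.

By recursion we define posets $P_\beta$ for $\beta\le\omega_2$, and choose
$P_\alpha$-names $\dot C_\alpha$ of clubs for $\alpha<\omega_2$. A sequence
$p=p\rest\beta$ belongs to $P_\beta$ if for every $\alpha<\beta$ we have
$p\rest\alpha\in P_\alpha$ and
\begin{equation}\label{cond}
p\rest\alpha\Vdash\eta_\delta\subseteq^*\dot C_\alpha
\quad\text{for every limit ordinal }\delta\in p(\alpha).
\end{equation}
Let $P=P_{\omega_2}$. Whatever names are chosen, the following hold.
\begin{description}
\item[P1] If $p\in P$ and $r\le p\rest\beta$ in $P_\beta$, then replacing
$p\rest\beta$ by $r$ gives a condition below $p$. So $P_\beta$ is a complete
suborder of $P$.
\item[P2] Any successor ordinal above $p(\alpha)$ can be added to $p(\alpha)$.
\item[P3] $|P_\beta|\le\aleph_1$ for $\beta<\omega_2$, $|P|=\aleph_2$, and $P$
has the $\aleph_2$-c.c.
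\end{description}
For the chain condition, CH and the $\Delta$-system lemma show that among any
$\aleph_2$ conditions two agree on the intersection of their supports, and the
coordinatewise union of these is a condition.

Let $G\subseteq P$ be generic and $G_\beta=G\cap P_\beta$. By P3, every subset
of $\omega_1$ in $V[G]$ has a nice $P_\beta$-name for some $\beta<\omega_2$,
and there are only $\aleph_2$ such names. By the usual bookkeeping we choose
the $\dot C_\alpha$ so that every club of $V[G]$ is the value $C_\alpha$ of
one of them. The set $D_\alpha=\bigcup_{p\in G}p(\alpha)$ is a club, and
$\eta_\delta\subseteq^*C_\alpha$ for all limit $\delta\in D_\alpha$. So M1
holds in $V[G]$, provided that $\omega_1$ is preserved.

\subsection{Two ways to be generic}

All that remains will follow from one lemma. It constructs two generic
conditions whose $\beta$th coordinates have essentially only a ladder in
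common.

Call a poset {\em distributive} if any countably many dense open sets have
dense intersection. Fix $\beta<\omega_2$ such that $P_\beta$ is distributive;
this is trivially so for $\beta=0$. We work in $V[G_\beta]$, but $\Vdash$
still refers to forcing over $V$. Let
\[ R=\{p\in P\mid p\rest\beta\in G_\beta\}. \]
By P1, if $\cD\in V$ is dense in $P$, then $\cD\cap R$ is dense in $R$.

Take a large regular $\theta$ and a well-ordering $<_\theta$ of $H(\theta)$.
Let $\langle N_j\mid j<\omega_1\rangle$ be a continuous increasing chain of
countable elementary submodels of $(H(\theta),\in,<_\theta)$ with
$\langle N_i\mid i\le j\rangle\in N_{j+1}$. We require that $N_0$ contain
$\ov\eta$, the list $\langle a_i\mid i<\omega_1\rangle$, the iteration with
its names, $\beta$ and $G_\beta$. Put $\varepsilon_j=N_j\cap\omega_1$ and
\[
E=\{\gamma\text{ limit}\mid\varepsilon_\gamma=\gamma\},\qquad
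X_0=\bigcup_{j\text{ even}}(\varepsilon_j,\varepsilon_{j+1}),\qquad
X_1=\bigcup_{j\text{ odd}}(\varepsilon_j,\varepsilon_{j+1}).
\]
Thus $E$ is a club and $X_0\cap X_1=\emptyset$.

Say that $q\in R$ is {\em totally generic} for $N_\gamma$ if $q$ extends a
member of $\cD\cap N_\gamma$ for every dense $\cD\subseteq R$ in $N_\gamma$.
Suppose this holds, $\gamma\in E$, $\alpha\le\omega_2$, and $\dot C$ is a
$P_\alpha$-name of a club, with $\alpha,\dot C\in N_\gamma$. Then
\begin{equation}\label{inclub}
q\rest\alpha\Vdash\gamma\in\dot C.
\end{equation}
Indeed, for $\varepsilon<\gamma$, the $u\in R$ such that $u\rest\alpha$ forces
some particular ordinal above $\varepsilon$ into $\dot C$ form a dense set in
$N_\gamma$. For $u\in N_\gamma$ such an ordinal can be found below $\gamma$.
So $q\rest\alpha$ forces $\dot C$ to be unbounded in $\gamma$.

\begin{lemma}\label{key}
Let $p\in R\cap N_0$, let $\delta\in E$ satisfy $\eta_\delta\subseteq^*E$, and
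let $k\in\{0,1\}$. There is $q\le p$ in $R$, totally generic for $N_\delta$,
with $\max q(\beta)=\delta$ and
\[ q(\beta)\cap\delta\subseteq^*X_k\cup\eta_\delta. \]
\end{lemma}

\begin{proof}
Choose $\varepsilon<\delta$ with $\eta_\delta\setminus\varepsilon\subseteq E$,
and let $T=(\eta_\delta\setminus\varepsilon)\cup\{\delta\}$. This is a closed
subset of $E$. Call $u\in R$ {\em good} if $u\le p$ and
$u(\beta)\subseteq p(\beta)\cup X_k\cup T$. We construct a decreasing sequence
$\langle q_\gamma\mid\gamma\in T\rangle$ of good conditions such that
\begin{enumerate}
\item[(a)] $q_\gamma$ is totally generic for $N_\gamma$, and
$\max q_\gamma(\beta)=\gamma$;
\item[(b)] $q_\gamma\in N_{\gamma'}$ whenever $\gamma<\gamma'\in T$.
\end{enumerate}
Then $q_\delta$ is as required. Suppose that the construction has reached
$\gamma\in T$.

\medskip\noindent
{\em Step 1: a generic sequence.} We find a countable decreasing sequence $g$
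of good conditions, each in $N_\gamma$, such that any lower bound of $g$ in
$R$ is totally generic for $N_\gamma$ and extends all earlier $q_{\gamma'}$.

If $\gamma$ is a limit point of $T$, the sequence of earlier $q_{\gamma'}$
will do, by (a), (b) and the continuity of the chain. Otherwise let
$u_0\in N_\gamma$ be the last condition constructed, or $p$ if
$\gamma=\min T$. List the dense subsets of $R$ in $N_\gamma$ as $\cD_n$,
$n<\omega$. Given $u_n$, choose $j<\gamma$ of parity $k$ with
$u_n,\cD_n\in N_j$. Add $\varepsilon_j+1$ to $u_n(\beta)$, and extend the
result to some $u_{n+1}\in\cD_n\cap N_{j+1}$. All new points at coordinate
$\beta$ lie in $(\varepsilon_j,\varepsilon_{j+1})\subseteq X_k$, so $u_{n+1}$
is good. Let $g=\langle u_n\mid n<\omega\rangle$.

\medskip\noindent
{\em Step 2: a lower bound.} As $P_\beta$ is distributive, $g\in V$. For the
same reason, densely many $r\in P_\beta$ have the property that, for each $u$
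in $g$, $r$ extends $u\rest\beta$ or is incompatible with it. Take such an $r$
in $G_\beta$; it extends every $u\rest\beta$. Define $q=q_\gamma\in V$ by
\[
q\rest\beta=r,\qquad
q(\alpha)=\text{the closure of }\bigcup_{u\text{ in }g}u(\alpha)
\quad\text{for }\alpha\ge\beta.
\]
If $\alpha\notin N_\gamma$ this union is empty. If $\alpha\in N_\gamma$ it is
closed and unbounded in $\gamma$, by P2 and genericity, so the closure adds
just the point $\gamma$.

We check by induction on $\alpha\ge\beta$ that $q\rest\alpha\in P_\alpha$.
Limit steps are trivial. If $q\rest\alpha\in P_\alpha$, then it extends every
$u\rest\alpha$. So the only instance of \eqref{cond} at $\alpha$ left to
verify is
\[
q\rest\alpha\Vdash\eta_\gamma\subseteq^*\dot C_\alpha,
\quad\text{where }\alpha\in N_\gamma.
\]
This is trivial if $\eta_\gamma=\emptyset$. Otherwise $\gamma=\delta$, by L2.
Then every sufficiently large $\gamma'\in\eta_\delta$ lies in $T$ and has
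$\alpha\in N_{\gamma'}$. For these $\gamma'$ we have
$q\rest\alpha\le q_{\gamma'}\rest\alpha\Vdash\gamma'\in\dot C_\alpha$ by
\eqref{inclub}. Thus $q_\gamma$ is a good condition that satisfies (a).

\medskip\noindent
{\em Step 3: clause (b).} Make every choice in Steps 1 and 2 the
$<_\theta$-least possible. Then $q_\gamma$ is definable from
$\langle N_j\mid j\le\gamma\rangle$, $T\cap\gamma$ and members of $N_0$. If
$\gamma<\gamma'\in T$, all of these belong to $N_{\gamma'}$; for
$T\cap\gamma=(\eta_\delta\cap\gamma)\setminus\varepsilon$ this follows from
L2. Hence $q_\gamma\in N_{\gamma'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
We force with the poset of Lemma \ref{eta} and then with $P$. Lemma \ref{key}
is applied three times.

{\em $P$ is distributive.} Take $\beta=0$, so that $R=P$, and put a given $p$
and countably many given dense open sets into $N_0$. By L3, $E$ contains a
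nonempty ladder, and by L2 any point $\delta$ of that ladder has
$\eta_\delta=\emptyset$. The lemma gives $q\le p$ in all the given sets.
Consequently $P$ adds no reals, and with P3 it preserves cardinals and
$2^{\aleph_1}=\aleph_2$. So M1 holds in $V[G]$. By P1 every $P_\beta$ is
distributive too, and the lemma is available for all $\beta$.

{\em $\code(\ov\eta)=A$ in $V[G]$.} Every nonempty final segment of
$\omega^{1+\xi}$ has order type $\omega^{1+\xi}$, so
$\code(\ov\eta)\subseteq A$ by L1. Conversely, let $\xi\in A$, $p\in P$, and
let $\dot C$ name a club. Take $\beta=0$ and $p,\dot C\in N_0$. By L3 some
$\eta_\delta\subseteq E$ has order type $\omega^{1+\xi}$, and then
$\delta\in E$. By the lemma and \eqref{inclub}, some $q\le p$ forces
$\delta\in\dot C$. So $\{\delta\mid\otp(\eta_\delta)=\omega^{1+\xi}\}$ is
stationary in $V[G]$.

{\em M2 holds in $V[G]$.} Let $\ov F$ be a guessing filter system in $V[G]$.
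It is determined by the set $\{(\delta,i)\mid a_i\in F_\delta\}$, so it has a
$P_\beta$-name $\dot F$ for some $\beta<\omega_2$. Since $D_\beta$ is a club,
there are $p\in G$ and a $P$-name $\dot C$ of a club such that
\[
p\Vdash\dot D_\beta\cap\delta\in\dot F_\delta
\text{ for all limit }\delta\in\dot C.
\]
Choose the chain of models in $V[G_\beta]$ with $p,\dot C\in N_0$. By M1,
almost all $\delta$ (in the sense of $V[G]$) satisfy $\delta\in E$ and
$\eta_\delta\subseteq^*E$. We show that $\eta_\delta\in F_\delta$ for each
such $\delta$.

For $k=0,1$ let $q^k$ be given by the lemma, and put
$d_k=q^k(\beta)\cap\delta$. Then $q^k$ forces $\delta\in\dot C$ and
$\dot D_\beta\cap\delta=d_k$, so it forces $d_k\in\dot F_\delta$. As $\dot F$
is a $P_\beta$-name, P1 shows that $q^k\rest\beta$ already forces
$d_k\in\dot F_\delta$. But $q^k\rest\beta\in G_\beta$. Hence both $d_0$ and
$d_1$ belong to $F_\delta$. Since $X_0$ and $X_1$ are disjoint,
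$d_0\cap d_1\subseteq^*\eta_\delta$, and so $\eta_\delta\in F_\delta$.
\end{proof}

\section{Switches and Martin's Axiom}\label{switches}

Ladders play no part in this section. The well-ordering will be defined from a
parameter of the following kind.

\begin{definition}
A {\em Luzin matrix} is a one-to-one family of reals
$\ov x=\langle x_{\delta,\iota}\mid\delta,\iota<\omega_1\rangle$ such that,
for every $n\ge1$ and every closed nowhere dense $Z\subseteq(2^\omega)^n$,
some countable set meets every one-to-one $n$-tuple of entries of $\ov x$ that
belongs to $Z$.
\end{definition}

CH implies that there is a Luzin matrix. Choose an increasing sequence
$\langle M_i\mid i<\omega_1\rangle$ of countable elementary submodels of
$H(\aleph_1)$ that covers the reals, together with reals $y_i\in M_{i+1}$
which are Cohen over $M_i$. If $Z$ is coded in $M_i$, then any one-to-one
tuple from $\{y_j\mid j\ge i\}$ is Cohen over $M_i$ by the product lemma, and
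so lies outside $Z$. Now reindex the $y_i$ by $\omega_1\times\omega_1$.

Clearly a Luzin matrix remains one in any extension with the same reals.

\begin{theorem}\label{second}
Assume $2^{\aleph_0}=\aleph_1$ and $2^{\aleph_1}=\aleph_2$, and let $\ov x$ be
a Luzin matrix. Some c.c.c.\ poset of size $\aleph_2$ forces MA,
$2^{\aleph_0}=\aleph_2$, and the existence of a well-ordering of the reals
definable over $H(\aleph_2)$ from $\ov x$.
\end{theorem}

\subsection{The building blocks}

For distinct reals $y,z$ let $\Delta(y,z)$ be the least $n$ with
$y(n)\ne z(n)$. For $k\in\{0,1\}$, a set of reals is {\em $k$-homogeneous} if
$\Delta(y,z)\equiv k\pmod 2$ for all distinct members $y,z$. It is
{\em $k$-decomposable} if it is a countable union of $k$-homogeneous sets.
A $0$-homogeneous set and a $1$-homogeneous set share at most one point, so no
uncountable set is both $0$-decomposable and $1$-decomposable.

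Let $\omega_1\le\alpha<\omega_2$. An {\em $\alpha$-set} is a set of the form
\[ \{x_{\delta,\,\otp(e[\delta])}\mid\delta\in C\}, \]
where $e:\omega_1\to\alpha$ is a bijection and $C$ is a club. (The map
$\delta\mapsto\otp(e[\delta])$ is the $\alpha$th canonical function.) If
$e':\omega_1\to\alpha'$ is another bijection and $\alpha'\le\alpha$, then
$e'[\delta]=e[\delta]\cap\alpha'$ for almost all $\delta$. This has two
consequences.

First, any two $\alpha$-sets have uncountable intersection. Define the
{\em position of switch $\alpha$} by
\[
w(\alpha)=\begin{cases}
1&\text{if some $\alpha$-set is $1$-decomposable,}\\
0&\text{otherwise.}
\end{cases}
\]
The function $w$ is definable over $H(\aleph_2)$ from $\ov x$, and for both
values of $k$,
\begin{equation}\label{set}
\text{if some $\alpha$-set is $k$-decomposable, then }w(\alpha)=k.
\end{equation}
This uses only that $\ov x$ is one-to-one, so it holds in every cardinal
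preserving extension.

Second, if $\alpha'<\alpha$, then $\otp(e'[\delta])<\otp(e[\delta])$ for
almost all $\delta$. Fix one bijection for each $\alpha$. For each $\alpha$,
take a club that is contained modulo a countable set in each of the at most
$\aleph_1$ clubs on which these inequalities hold. This yields $\alpha$-sets
$Y_\alpha$, for $\omega_1\le\alpha<\omega_2$, with pairwise countable
intersections.

Let $K(\alpha,k)$ be the poset of finite partial functions
$u:Y_\alpha\to\omega$ all of whose fibers are $k$-homogeneous, ordered by
extension. Any point can be added to a condition with a new value, so this
poset makes $Y_\alpha$ $k$-decomposable. A {\em setting} is a partial function
$s$ from $[\omega_1,\omega_2)$ to $\{0,1\}$. We write $K_s$ for the finite
support product of the posets $K(\alpha,s(\alpha))$, $\alpha\in\dom(s)$.

\begin{lemma}\label{ccc}
$K_s$ is c.c.c.\ for every finite setting $s$.
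\end{lemma}

\begin{proof}
Let $u^i=\langle u^i_\alpha\mid\alpha\in\dom(s)\rangle$, for $i<\omega_1$, be
conditions. List $\bigcup_\alpha\dom(u^i_\alpha)$ without repetitions as
$y^i_1,\dots,y^i_m$. By the $\Delta$-system lemma and counting, we may pass to
an uncountable subfamily and arrange, for fixed $n\le m$ and $l$, that:
\begin{enumerate}
\item the tuples $(y^i_1,\dots,y^i_n)$ are pairwise disjoint, and $y^i_h$ does
not depend on $i$ when $h>n$;
\item the sequences $y^i_1\rest l,\dots,y^i_m\rest l$ are distinct and do not
depend on $i$;
\item whether $u^i_\alpha(y^i_h)$ is defined, and its value, do not depend on
$i$.
\end{enumerate}
If $n=0$ the conditions are equal, so assume $n\ge1$. Since the $Y_\alpha$
have countable intersections, for each $h\le n$ there is exactly one
$\alpha=\alpha(h)$ for which the values $u^i_\alpha(y^i_h)$ are defined.

As $\ov x$ is a Luzin matrix, the closure of the set of tuples in item 1
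contains a basic open box $[\sigma_1]\times\dots\times[\sigma_n]$. Lengthening
the $\sigma_h$, we may assume that $|\sigma_h|\equiv s(\alpha(h))\pmod2$.
Choose $i$ and $i'$ such that, for all $h\le n$, $y^i_h$ extends
$\sigma_h{}^\frown0$ and $y^{i'}_h$ extends $\sigma_h{}^\frown1$.

We claim that each $u^i_\alpha\cup u^{i'}_\alpha$ is a condition. It is a
function by items 1 and 3. Suppose that
$u^i_\alpha(y^i_h)=u^{i'}_\alpha(y^{i'}_{h'})$ and $y^i_h\ne y^{i'}_{h'}$. If
$h=h'$, then $h\le n$, $\alpha=\alpha(h)$, and
$\Delta(y^i_h,y^{i'}_h)=|\sigma_h|$ has parity $s(\alpha)$. If $h\ne h'$, then
$\Delta(y^i_h,y^{i'}_{h'})=\Delta(y^i_h,y^i_{h'})$ by item 2. This also has
parity $s(\alpha)$, since $y^i_h$ and $y^i_{h'}$ lie in one fiber of
$u^i_\alpha$ by item 3.
\end{proof}

\subsection{The c.c.c.\ iteration}

We use two standard facts. If $Q$ is c.c.c., then $Q\times K$ is c.c.c.\ if
and only if $Q$ forces that $K$ is c.c.c. A finite support product is
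c.c.c.\ if all its finite subproducts are.

\begin{proof}[Proof of Theorem \ref{second}]
We define a finite support iteration $\langle Q_\xi\mid\xi\le\omega_2\rangle$
of c.c.c.\ posets of size at most $\aleph_1$. With it we define, in the ground
model, nondecreasing ordinals $\gamma_\xi<\omega_2$ for $\xi<\omega_2$,
starting with $\gamma_0=\omega_1$. Call a setting {\em free at $\xi$} if its
domain is disjoint from $\gamma_\xi$. We maintain that
\begin{equation}\label{inv}
Q_\xi\times K_s\text{ is c.c.c.\ for every finite setting $s$ free at $\xi$.}
\end{equation}
For $\xi=0$ this is Lemma \ref{ccc}. By the two facts, \eqref{inv} implies
that in $V^{Q_\xi}$ the poset $K_s$ is c.c.c.\ for every setting $s$ free at
$\xi$, finite or not.

As in the usual construction of a model of MA, $Q_{\omega_2}$ has a dense
subset of size $\aleph_2$, and every subset of $\omega_1$ in the final model
appears at an intermediate stage. Bookkeeping presents a real at each even
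stage and a poset on a subset of $\omega_1$ at each odd stage, so that every
such object of the final model is presented unboundedly often. We describe the
iterand in $V^{Q_\xi}$.

\begin{description}
\item[Case 1.] A real $r$ is presented. Force with $K_s$, where
$s(\gamma_\xi+n)=r(n)$ for $n<\omega$.
\item[Case 2.] A poset $B$ is presented, and $B\times K_s$ is c.c.c.\ for every
finite setting $s$ free at $\xi$, including the empty one. Force with $B$.
\item[Case 3.] A poset $B$ is presented, and $B\times K_s$ is not c.c.c.\ for
some finite setting $s$ free at $\xi$. Since $K_s$ is c.c.c., one of its
conditions forces that $B$ is not c.c.c. Force with $K_s$ below that
condition.
\end{description}

At an even stage put $\gamma_{\xi+1}=\gamma_\xi+\omega$. At an odd stage, the
name of the setting chosen in Case 3 has only countably many possible values.
Take $\gamma_{\xi+1}\ge\gamma_\xi$ above all their domains. Now let $s'$ be a
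finite setting free at $\xi+1$. In $V^{Q_\xi}$ the product of the iterand with
$K_{s'}$ is c.c.c.: in Case 2 by assumption, and in the other cases because
$K_s\times K_{s'}\cong K_{s\cup s'}$. So \eqref{inv} holds at $\xi+1$.

At a limit $\lambda<\omega_2$ put
$\gamma_\lambda=\sup_{\xi<\lambda}\gamma_\xi$. Let $s$ be finite and free at
$\lambda$, and let $(q_i,u_i)\in Q_\lambda\times K_s$ for $i<\omega_1$. We may
assume that the supports of the $q_i$ form a $\Delta$-system with root
contained in some $\xi<\lambda$. By \eqref{inv} at $\xi$, two of the pairs
$(q_i\rest\xi,u_i)$ are compatible, and then so are the corresponding pairs
$(q_i,u_i)$. This completes the construction.

Consider the final model. Let $B$ be a c.c.c.\ poset on a subset of
$\omega_1$, and let $\aleph_1$ dense subsets of $B$ be given. Then $B$ was
presented at a stage by which all these sets had appeared. Case 3 did not
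occur there, since an uncountable antichain of $B$ would have survived. So we
forced with $B$, and some filter meets all the given sets. Posets of size at
most $\aleph_1$ suffice for $\mathrm{MA}_{\aleph_1}$, so
$\mathrm{MA}_{\aleph_1}$ holds. Counting names gives
$2^{\aleph_0}\le\aleph_2$. Hence $2^{\aleph_0}=\aleph_2$ and MA holds.

Finally, compute $w$ in the final model, and for $\omega_1\le\alpha<\omega_2$
let $r_\alpha$ be the real $n\mapsto w(\alpha+n)$. If the real $r$ was
presented at stage $\xi$, then $r=r_{\gamma_\xi}$ by Case 1 and \eqref{set}.
So every real is some $r_\alpha$, and
\[
r\prec r'\iff
\min\{\alpha\mid r_\alpha=r\}<\min\{\alpha\mid r_\alpha=r'\}
\]
is a well-ordering of the reals, definable over $H(\aleph_2)$ from $\ov x$.
\end{proof}

\section{The $\Sigma^{2[\aleph_1]}$ well-ordering}

We can now prove Theorem \ref{main}. Assume $2^{\aleph_0}=\aleph_1$ and
$2^{\aleph_1}=\aleph_2$, and fix a Luzin matrix $\ov x$. Let
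$\pi:\omega_1\times\omega_1\times\omega\to\omega_1$ be the injection given by
G\"odel's pairing function, and put
\[ A=\{\pi(\delta,\iota,n)\mid x_{\delta,\iota}(n)=1\}. \]
Force first with the poset of Theorem \ref{first} for this $A$. No reals are
added and the cardinal arithmetic is kept, so Theorem \ref{second} applies to
$\ov x$ in the extension. Force next with the c.c.c.\ poset that it provides.
The two-step iteration preserves cardinals and has a dense subset of size
$\aleph_2$.

In the final model MA holds, $2^{\aleph_0}=\aleph_2$, and the well-ordering
$\prec$ is definable over $H(\aleph_2)$ from $\ov x$, hence from $A$. The
second step was c.c.c., so by Lemma \ref{robust} the parameter-free formula
\eqref{defA} defines $A$. Therefore $\prec$ is definable over $H(\aleph_2)$
without parameters. By Lemma \ref{solovay} it is $\Sigma^{2[\aleph_1]}$ and
$\Sigma^2_1$. Being a linear ordering of all the reals, it is then also
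$\Delta^2_1$. \qed

\end{document}
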